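\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DT}{\mathbb{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\vw}{\bm{w}}
\newcommand{\vn}{\bm{n}}
\newcommand{\vt}{\bm{\tau}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vb}{\bm{\beta}}
\newcommand{\vz}{\bm{\zeta}}
\newcommand{\vf}{\bm{f}}
\newcommand{\vh}{\bm{h}}
\newcommand{\vU}{\bm{U}}
\newcommand{\vW}{\bm{W}}
\newcommand{\vE}{\bm{E}}
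\newcommand{\vY}{\bm{Y}}
\newcommand{\vP}{\bm{P}}
\newcommand{\vX}{\bm{X}}
\newcommand{\io}{\int_\Omega}
\newcommand{\ig}{\int_\Gamma}
\DeclareMathOperator{\curl}{\mathbf{curl}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Non-existence of stationary Navier-Stokes flows with Navier boundary condition in three-dimensional convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the stationary Navier-Stokes equations with prescribed normal velocity and Navier's friction law. If the boundary is connected, this problem is solvable for all data in the plane, and by Leray's theorem so is the Dirichlet problem in $\R^3$. We prove that the Navier problem in $\R^3$ is not. It may have no weak solution although the domain is smooth and convex, the friction coefficient is a positive constant, the force vanishes and the boundary data are smooth and arbitrarily small. With a variable friction coefficient, the same happens in every smooth bounded axisymmetric domain, including the ball. The obstruction is a bound on the applied torque, which excludes an open set of forces and tangential data. It follows from an estimate for fast rotating solutions that is uniform in their Reynolds number and assumes no symmetry of the solution.
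\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded domain with $C^\infty$ boundary $\Gamma$ and outward unit normal $\vn$. We are concerned with the stationary Navier-Stokes problem
\begin{equation}\label{NS}\tag{NS}
\begin{cases}
-\Delta\vu+\vu\cdot\nabla\vu+\nabla\pi=\vf,\quad \dv\vu=0&\text{in }\Omega,\\
\vu\cdot\vn=g,\quad 2[(\DT\vu)\vn]_{\vt}+\alpha\vu_{\vt}=\vh&\text{on }\Gamma.
\end{cases}
\end{equation}
Here $\DT\vu=\frac12(\nabla\vu+\nabla\vu^T)$, the subscript $\vt$ indicates the tangential part, $\vh$ is a tangent field and $\ig g=0$. The function $\alpha\ge0$, $\alpha\not\equiv0$, is the friction coefficient. The second boundary condition is due to Navier. For a porous wall sliding along itself with velocity $\vu_*$, one has $\vh=\alpha\vu_*$.

When the whole velocity is prescribed on $\Gamma$, Leray \cite{Leray} proved in 1933 that a solution exists for data of any size, provided the flux through each connected component of $\Gamma$ is zero. This covers all domains with connected boundary. The restriction on the fluxes was removed for plane and axisymmetric flows by Korobkov, Pileckas and Russo \cite{KPR}; see Zhang \cite{Zhang} for Lipschitz domains. The basic question about \eqref{NS} is whether Leray's theorem survives when the fluid is allowed to slip.

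For $g=0$ it does. Acevedo, Amrouche, Conca and Ghosh \cite{AACG}, continuing the work of Amrouche and Rejaiba \cite{AR} on the case $\alpha=0$, developed the $L^p$-theory of the Stokes problem and solved \eqref{NS} with $g=0$ for all $\vf$ and $\vh$. Their linear theory allows any $g$, but they set this case aside for the non-linear system \cite[Remark 8.4]{AACG}. The difficulty is that test functions do not vanish on $\Gamma$, so that Hopf's extension of the boundary data is not available.

For $g\ne0$, the large data results known to us are two-dimensional. Konieczny and Mucha \cite{KM} obtained existence in simply connected domains, and Mucha \cite{Mucha} treated a class of domains with holes. Galdi and Yamamoto \cite{GY} proved existence for arbitrary fluxes if $\alpha$ is at least twice the curvature, and for arbitrary friction if the fluxes are small. Thus Leray's theorem holds for \eqref{NS} in the plane. They point out that their method does not carry over to three dimensions, even when all the fluxes vanish. Their paper also contains an example of Korobkov and Ren, in which a large flux across a plane annulus supports an unbounded line of solutions. That example rules out an a priori estimate, but it has non-zero fluxes and does not decide solvability.

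In this work we show that Leray's theorem is false for \eqref{NS} in three dimensions. No hole, no force and no large datum is needed. The mechanism is a resonance. Fluid which enters near the equator of an axisymmetric domain and leaves near the poles brings in more angular momentum than it takes out. This gain is proportional to the speed of rotation, and so is the loss by friction. If the two cancel, no speed of rotation can balance an applied torque.

To turn this into a proof we must exclude all solutions, including non-symmetric ones of arbitrarily large amplitude, which the energy identity does not control. We do so by multiplying the equation by $M(\Phi)\vv$, where $\vv$ is the normalized velocity, $\Phi$ is its Bernoulli head and $M$ is a non-decreasing function adapted to a reference vortex. On that vortex the multiplier is a rigid rotation, and the terms proportional to the Reynolds number cancel. The one remaining term that the $H^1$ norm does not control has a good sign. A second difficulty appears when $\alpha$ is positive at the poles. The vortex then has boundary layers, whose torque is unbounded. We cancel it by adding a suitable axial through-flow.

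Several ingredients have classical sources. The head pressure is the main tool in \cite{Amick,KPR}, and functions of it serve as multipliers in the regularity theory of Frehse and R\r{u}\v{z}i\v{c}ka \cite{FR}. Adapting a convex functional to a steady flow is the idea of Arnold \cite{Arnold}, and the sign we use is related to the one in Synge's proof \cite{Synge} of the linear axisymmetric stability of Couette flow. Our reference flows are variants of the Burgers vortex \cite{Burgers}, and they play the role of the line of solutions of Korobkov and Ren. Their boundary layers are Ekman layers \cite{Greenspan}. The next section states the results.

\section{Main results}

We write
\[
\vx'=(x_1,x_2,0),\qquad s=\tfrac12|\vx'|^2,\qquad z=x_3,\qquad \vb_i=\bm e_i\times\vx,\qquad \vb=\vb_3 .
\]
Axisymmetric means invariant under the rotations about the $z$-axis. Let $\cV$ be the space of divergence free fields in $H^1(\Omega)$ which are tangent to $\Gamma$. A \emph{weak solution} of \eqref{NS} is a divergence free $\vu\in H^1(\Omega)$ such that $\vu\cdot\vn=g$ and
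\begin{equation}\label{weak}
2\io\DT\vu:\DT\bm\varphi+\io(\vu\cdot\nabla\vu)\cdot\bm\varphi+\ig\alpha\vu\cdot\bm\varphi=\io\vf\cdot\bm\varphi+\ig\vh\cdot\bm\varphi\qquad\forall\bm\varphi\in\cV .
\end{equation}
No symmetry is ever required of a weak solution.

\begin{theorem}[{\bf Non-existence for constant friction}]\label{T1}
There are smooth convex axisymmetric domains $\Omega\subset\R^3$, arbitrarily close to the unit ball in $C^\infty$, with the following property. There exist $\alpha_0,\lambda_0>0$ such that for every constant $\alpha\in(0,\alpha_0)$ one can find $g\in C^\infty(\Gamma)$ with
\[
\ig g=0,\qquad \|g\|_{C^k(\Gamma)}\le C(\Omega,k)\,\alpha\quad\text{for all }k,
\]
for which \eqref{NS} has no weak solution when $|\lambda|\ge\lambda_0$ and either
\[
{\bf (i)}\ \ \vf=\bm0,\ \ \vh=\lambda\alpha\vb,\qquad\text{or}\qquad{\bf (ii)}\ \ \vf=\lambda\alpha\vb,\ \ \vh=\bm0 .
\]
\end{theorem}

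Case (i) describes an unforced fluid inside a porous wall which rotates with angular velocity $\lambda$. A dilation of the domain by a factor $L$ replaces $\alpha$ by $\alpha/L$. Hence \emph{every} constant $\alpha>0$ admits a counterexample in some smooth convex domain.

Theorem \ref{T1} is a consequence of a necessary condition for solvability. Let $\Omega$ be axisymmetric and let $a\ge0$, $a\not\equiv0$, be a smooth axisymmetric function on $\Gamma$. We consider two situations.
\begin{itemize}
\item[\bf(A)] $a=\chi'(s)\,\vx'\cdot\vn$ for some smooth non-decreasing function $\chi$.
\item[\bf(B)] $a>0$, $\Omega$ is convex and $\Gamma$ has positive Gaussian curvature. Near the equator, that is, the circle of $\Gamma$ on which $s$ is maximal, $\Gamma$ and $a$ are symmetric with respect to the plane of that circle. Finally, some line parallel to the axis meets $\Gamma$ at two points where $a^2/|n_3|$ takes different values.
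\end{itemize}
The components of the applied torque are denoted by
\[
T_i=\io\vf\cdot\vb_i+\ig\vh\cdot\vb_i,\qquad i=1,2,3.
\]

\begin{theorem}[{\bf Bound on the torque}]\label{T2}
Assume {\rm(A)} or {\rm(B)}. There are positive constants $\ep_0$, $C$, $C_k$ such that for $\alpha=\ep a$ with $0<\ep<\ep_0$, there exists $g\in C^\infty(\Gamma)$ with the following properties.\\
{\bf (i)} The integral of $g$ over each component of $\Gamma$ is zero, and $\|g\|_{C^k(\Gamma)}\le C_k\ep$ for all $k$.\\
{\bf (ii)} If $\vf\in L^2(\Omega)$, $\vh\in H^{1/2}(\Gamma)$ and \eqref{NS} has a weak solution, then
\begin{equation}\label{main}
|T_3|\le C\big(|T_1|+|T_2|\big)+C\ep\big(1+\|\vf\|_{L^2(\Omega)}+\|\vh\|_{H^{1/2}(\Gamma)}\big).
\end{equation}
\end{theorem}

For small $\ep$, the pairs $(\vf,\vh)$ which violate \eqref{main} form a non-empty open set. So non-existence persists under non-symmetric perturbations of $\vf$ and $\vh$.

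\begin{remark}
{\bf 1.} Every smooth bounded axisymmetric domain carries functions $a$ of type (A). Indeed $\vx'\cdot\vn>0$ wherever $s$ is close to its maximum, and we can take $\chi'$ supported there. If $\Omega$ is convex we can take $\chi(s)=s$. In the unit ball this gives the explicit example
\[
\alpha=\ep(x_1^2+x_2^2),\qquad g=2sb-2z^2(sb)'=2\ep(3z^2-1)+O(\ep^2),\qquad b(s)=-\ep\,\frac{2-\ep s}{1-\ep s}.
\]
In the ball, (B) holds for every smooth positive $a(z)$ which is even near $z=0$ but is not even.

{\bf 2.} The order of magnitude of $g$ is optimal. By Korn's inequality, $2\|\DT\vv\|_{L^2}^2+\ig\ep a|\vv|^2\ge C^{-1}\ep\|\vv\|_{H^1}^2$ on $\cV$. If $\|g\|_{C^2}/\ep$ is small, this absorbs the quadratic terms produced by a lift of $g$, and the Galerkin method gives a solution for all $\vf$ and $\vh$.

{\bf 3.} The function $g$ is tuned to $\alpha$, and we do not claim that non-existence persists when $g$ is perturbed. The exact ball with constant friction satisfies neither (A) nor (B). Our results do not concern the Dirichlet problem with non-zero fluxes.
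\end{remark}

In Section \ref{sec:est} we prove \eqref{main} for all pairs $(\alpha,g)$ which are resonant in the sense of Definition \ref{res}. Such pairs are constructed in Section \ref{sec:con}, where the proofs of both theorems are completed.

\section{Notations and preliminary results}

From now on $\Omega$ is axisymmetric and $\alpha$, $g$ are smooth. Norms are taken on $\Omega$ unless another set is indicated. Orthogonality refers to $L^2(\Omega)$.

Let $\mathcal R$ be the space of rigid motions which belong to $\cV$. Then $\mathcal R=\R\vb$, unless $\Omega$ is a ball or a spherical shell. In that case we put the origin at the centre, and $\vb_1,\vb_2,\vb_3$ is an orthogonal basis of $\mathcal R$. Korn's inequality reads (see \cite[Lemma 3.3]{AR})
\begin{equation}\label{korn}
\|\vv\|_{H^1}\le C\|\DT\vv\|_{L^2}\qquad\text{for }\vv\in\cV,\ \vv\perp\mathcal R .
\end{equation}
For $\vv\in\cV\cap H^2$, the field $\curl\vv\times\vn-2[(\DT\vv)\vn]_{\vt}$ on $\Gamma$ is the product of $\vv$ by a smooth matrix determined by the curvature \cite[Section 3]{AACG}. Therefore
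\begin{equation}\label{curv}
\|\curl\vv\times\vn-2[(\DT\vv)\vn]_{\vt}\|_{H^{1/2}(\Gamma)}\le C\|\vv\|_{H^1}.
\end{equation}
We also use the boundedness of the Helmholtz projection in $L^{3/2}$ \cite{FM}, in the following form: for $\phi\in H^1$ and $\bm F\in L^2$,
\begin{equation}\label{helm}
\io(\nabla\phi-\bm F)\cdot\nabla q=0\quad\forall q\in H^1\qquad\Longrightarrow\qquad\|\nabla\phi\|_{L^{3/2}}\le C\|\bm F\|_{L^{3/2}} .
\end{equation}

\begin{lemma}\label{reg}
Let $\vf\in L^2$, $\vh\in H^{1/2}(\Gamma)$ and let $\vu$ be a weak solution of \eqref{NS}. Then $(\vu,\pi)\in H^2\times H^1$, and
\begin{equation}\label{torque}
\ig(g+\alpha)\,\vu\cdot\vb_i=T_i\qquad\text{whenever }\vb_i\in\mathcal R .
\end{equation}
\end{lemma}

\begin{proof}
By \cite[Theorem 2.1]{AACG}, for $1<p<\infty$ the Stokes problem with Navier condition has a unique solution in $W^{1,p}\times L^p/\R$, and this solution lies in $W^{2,p}\times W^{1,p}$ if the force is in $L^p$ and the tangential datum is in $W^{1-1/p,p}(\Gamma)$. A smooth $g$ is removed by a smooth lift. Since $\vu\cdot\nabla\vu\in L^{3/2}$, we get $\vu\in W^{2,3/2}$. Then $\vu\cdot\nabla\vu\in L^2$, and we apply the result with $p=2$. For \eqref{torque}, take $\bm\varphi=\vb_i$ in \eqref{weak}. As $\nabla\vb_i$ is antisymmetric, $\io(\vu\cdot\nabla\vu)\cdot\vb_i=\ig g\,\vu\cdot\vb_i$.
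\end{proof}

Given $K\ge1$ and a real number $c$ with $|c|\ge1$, we set
\begin{equation}\label{rho}
\delta=|c|^{-1/2},\qquad \varrho(\vx)=1+\delta^{-1}\exp\Big(-\frac{\operatorname{dist}(\vx,\Gamma)}{K\delta}\Big).
\end{equation}

\begin{lemma}\label{trace}
For all $q\in W^{1,3/2}$,
\[
\|q\|_{L^3}^2+\ig q^2+\io\varrho\,q^2\le C(\Omega,K)\,\|q\|_{W^{1,3/2}}^2 .
\]
In particular $\io\varrho\le C(\Omega,K)$.
\end{lemma}

\begin{proof}
The first two terms are bounded by the Sobolev and trace theorems. The trace inequality holds uniformly on the surfaces $\{\operatorname{dist}(\cdot,\Gamma)=t\}$ for $0\le t\le t_0$, with $t_0$ small. We multiply it by $\delta^{-1}e^{-t/(K\delta)}$ and integrate in $t$. At distance larger than $t_0$, the weight $\varrho$ is bounded independently of $\delta$.
\end{proof}

\section{Estimates}\label{sec:est}

The following definition says that flows rotating at any large speed $c$ can be sustained by data whose torque stays bounded.

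\begin{definition}\label{res}
Let $K\ge1$ and $0<\ep\le1$. A smooth axisymmetric pair $(\alpha,g)$ is \emph{$(\ep,K)$-resonant} if the following conditions hold.
\begin{itemize}
\item[(R1)] $\alpha\ge0$, $\ig\alpha\ge\ep/K$ and $\|\alpha\|_{C^1(\Gamma)}\le K\ep$. Moreover $g=\vU\cdot\vn$, where $\vU=\curl(\psi^\sharp\vb)$ for a smooth axisymmetric function $\psi^\sharp$, and $\|\vU\|_{C^2}\le K\ep$.
\item[(R2)] For each $c\in\R$ with $|c|\ge K$, there is an axisymmetric solution $(\vu_c,\pi_c)\in C^2(\overline\Omega)\times C^1(\overline\Omega)$ of \eqref{NS} with data $(\vf_c,g,\vh_c)$, and $c\mapsto\vu_c$ is continuous into $L^2$. With $\varrho$ as in \eqref{rho} and
\[
\vW_c=c^{-1}(\vu_c-\vU),\qquad B_c=c^{-2}\big(\pi_c+\tfrac12|\vu_c|^2\big),
\]
we have
\[
\|\vW_c-\vb\|_{C^1}+\|\vh_c\|_{C^1(\Gamma)}\le K\ep,\qquad|\nabla B_c|\le K,\qquad|\vf_c|+|\Delta\vW_c|\le K\ep\varrho .
\]
\item[(R3)] For each such $c$ there is a non-decreasing $M\in C^{1,1}(\R)$ with $\|M-1\|_{W^{2,\infty}(\R)}\le K\ep$ and
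\[
\Big|\io\big(M(B_c)\vW_c-\vb\big)\cdot(\vw\times\curl\vw)\Big|\le\frac{K\ep}{|c|}\,\|\vw\|_{H^1}^2\qquad\forall\vw\in\cV\cap H^2 .
\]
\end{itemize}
\end{definition}

Since $\vU$ is a curl, its flux through each component of $\Gamma$ vanishes. Also $\vU\cdot\vb=0$ and $\vW_c\in\cV$.

\begin{theorem}[{\bf Estimate at resonance}]\label{T3}
For every $K\ge1$ there are $\ep_0,C>0$, depending only on $\Omega$ and $K$, with the following property. If $(\alpha,g)$ is $(\ep,K)$-resonant with $\ep<\ep_0$, and \eqref{NS} has a weak solution for some $\vf\in L^2$ and $\vh\in H^{1/2}(\Gamma)$, then \eqref{main} holds.
\end{theorem}

In the rest of this section, $\vu$ is such a solution, $C$ depends only on $\Omega$ and $K$, and $\ep$ is small in terms of $\Omega$ and $K$. We put
\[
\Lambda=\ep+\|\vf\|_{L^2}+\|\vh\|_{H^{1/2}(\Gamma)}+\ep^{-1}\big(|T_1|+|T_2|\big).
\]

\subsection{First estimates}

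We apply \eqref{torque} to $\vu_c$ and use $\io\varrho\le C$. This gives the first of the bounds
\begin{equation}\label{bal}
\Big|\ig(g+\alpha)\,\vu_c\cdot\vb\Big|\le C\ep,\qquad\Big|\ig(g+\alpha)|\vb|^2\Big|\le C\ep^2 .
\end{equation}
The second follows by dividing the first by $|c|$ and letting $c\to\infty$, since $|\vW_c-\vb|\le K\ep$.

\begin{lemma}\label{tilt}
Let $\bm A\in\cV$ be axisymmetric and suppose that $\bm y=\vu-\vU-\bm A$ is orthogonal to $\vb$. Then
\[
\|\bm y\|_{H^1}\le C\big(\|\DT\bm y\|_{L^2}+\Lambda\big).
\]
\end{lemma}

\begin{proof}
If $\mathcal R=\R\vb$, this is \eqref{korn}. Otherwise $\bm y=r_1\vb_1+r_2\vb_2+\bm y_0$ with $\|\bm y_0\|_{H^1}\le C\|\DT\bm y\|_{L^2}$. By symmetry, for $i,j\in\{1,2\}$,
\[
\ig(g+\alpha)(\vU+\bm A)\cdot\vb_i=0,\qquad\ig(g+\alpha)\vb_i\cdot\vb_j=I\delta_{ij},\qquad I=\ig(g+\alpha)\big(|\vx|^2-\tfrac12|\vb|^2\big).
\]
Here $|\vx|$ is a positive constant on each component of $\Gamma$, so $\ig g|\vx|^2=0$. Then (R1) and \eqref{bal} give $I\ge\ep/C$. By \eqref{torque}, $I|r_i|\le|T_i|+C\ep\|\bm y_0\|_{H^1}$, and the lemma follows.
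\end{proof}

\begin{lemma}\label{crude}
Define $c_0\in\R$ by the condition $\vu-\vU-c_0\vb\perp\vb$. Then
\[
\|\vu-\vU-c_0\vb\|_{H^1}\le C\big(\ep|c_0|+\Lambda\big).
\]
\end{lemma}

\begin{proof}
Write $\vv=\vu-\vU=\bm r+\vv_0$ with $\bm r\in\mathcal R$ and $\vv_0\perp\mathcal R$. We have
\[
\io(\vv\cdot\nabla\vv)\cdot\vv_0=\io(\vv\cdot\nabla\vv_0)\cdot\vv_0+\io(\bm r\cdot\nabla\bm r)\cdot\vv_0+\io(\vv_0\cdot\nabla\bm r)\cdot\vv_0=0,
\]
because $\vv\in\cV$, $\bm r\cdot\nabla\bm r$ is a gradient and $\nabla\bm r$ is antisymmetric. Take $\bm\varphi=\vv_0$ in \eqref{weak}. Apart from $2\|\DT\vv_0\|_{L^2}^2$, every remaining term contains $\vU$, $\alpha$, $\vf$ or $\vh$. With \eqref{korn}, this gives
\[
\|\DT\vv\|_{L^2}\le C\big(\ep\|\vv\|_{H^1}+\Lambda\big)\le C\big(\ep\|\vv-c_0\vb\|_{H^1}+\ep|c_0|+\Lambda\big).
\]
We apply Lemma \ref{tilt} with $\bm A=c_0\vb$ and absorb the first term.
\end{proof}

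\subsection{Second estimates}

The next result removes the term $\ep|c_0|$ from Lemma \ref{crude}, once $\vU+c_0\vb$ is replaced by a suitable $\vu_c$. The energy identity would give \eqref{key} with $\ep|c|$ in place of $\ep$, which is useless for large $c$.

\begin{proposition}[{\bf Estimate uniform in the speed of rotation}]\label{P}
Let $|c|\ge K$, $\nu=1/c$ and $\vw=\nu(\vu-\vu_c)$. Suppose that $\|\vw\|_{H^1}\le1$ and set $\cN=\|\vw\|_{H^1}+|\nu|\Lambda$. Then
\begin{equation}\label{key}
\|\DT\vw\|_{L^2}^2\le C\ep\cN^2+C|\nu|\Lambda\cN .
\end{equation}
\end{proposition}

\begin{proof}
We write $\vW=\vW_c$, $B=B_c$ and
\[
\vv=\nu(\vu-\vU)=\vW+\vw,\quad\vz=\curl\vw,\quad\Phi=\nu^2\big(\pi+\tfrac12|\vu|^2\big),\quad\phi=\Phi-B .
\]
The additive constant in $\pi$ is chosen so that $\io\phi=0$. By Lemma \ref{reg}, $\vv,\vw\in\cV\cap H^2$ and $\Phi\in H^1$, which justifies the computations below. The equations for $\vu$ and $\vu_c$ read
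\begin{equation}\label{lamb}
\vv\times\curl\vv-\nabla\Phi=\nu\vE,\qquad\vW\times\curl\vW-\nabla B=\nu\overline\vE ,
\end{equation}
where
\[
\vE=-\Delta\vv+\curl\vv\times\vU+\curl\vU\times\vv+\nu\big(\curl\vU\times\vU-\Delta\vU-\vf\big)
\]
and $\overline\vE$ is the same expression with $\vW,\vf_c$ in place of $\vv,\vf$. Thus $|\overline\vE|\le C\ep\varrho$, and
\begin{equation}\label{diff}
\vE-\overline\vE=\curl\vz+\bm R,\qquad\bm R=\vz\times\vU+\curl\vU\times\vw+\nu(\vf_c-\vf).
\end{equation}
On $\Gamma$ we have
\begin{equation}\label{bcw}
2[(\DT\vw)\vn]_{\vt}+\alpha\vw=\nu(\vh-\vh_c).
\end{equation}

{\bf i) Estimate of the head.} By \eqref{curv} and \eqref{bcw},
\begin{equation}\label{zn}
\|\vz\times\vn\|_{H^{1/2}(\Gamma)}\le C\cN .
\end{equation}
Choose $\bm\xi\in H^1$ with $\bm\xi\times\vn=\vz\times\vn$ on $\Gamma$ and $\|\bm\xi\|_{H^1}\le C\cN$. Then $\curl(\vz-\bm\xi)$ is orthogonal to all gradients. Subtracting the two equations in \eqref{lamb}, we obtain
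\begin{equation}\label{neu}
\io(\vv\times\vz)\cdot\nabla q=\io(\nabla\phi-\bm Q)\cdot\nabla q\qquad\forall q\in H^1,
\end{equation}
with $\bm Q=\vw\times\curl\vW-\nu\curl\bm\xi-\nu\bm R$. Since $|\nu|\varrho\le2$, we have $\|\bm Q\|_{L^2}\le C\cN$. Also $\|\vv\times\vz\|_{L^{3/2}}\le\|\vv\|_{L^6}\|\vz\|_{L^2}\le C\cN$. Hence \eqref{helm} and Poincar\'e's inequality yield
\begin{equation}\label{phi}
\|\phi\|_{W^{1,3/2}}\le C\cN .
\end{equation}

{\bf ii) The multiplier.} With $M$ from (R3), let
\[
m=M(\Phi),\qquad\overline m=M(B),\qquad\mu=m-\overline m,
\]
and
\[
\vY=m\vv-\overline m\vW=m\vw+\mu\vW=\overline m\vw+\mu\vv\in H^1 .
\]
The bounds on $M$ give
\begin{equation}\label{pt}
|\mu|\le C\ep|\phi|,\qquad|\mu-M'(B)\phi|\le C\ep\phi^2,\qquad|\vY-\vw|\le C\ep\big(|\vw|+|\phi|\big).
\end{equation}
The fields $m\nabla\Phi$ and $\overline m\nabla B$ are gradients, so they are orthogonal to $\cV$. By \eqref{lamb}, this implies
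\begin{equation}\label{orth}
\io m\vv\cdot\vE=0,\qquad\io\overline m\vW\cdot\overline\vE=0 .
\end{equation}
In the same way, using $\dv(\overline m\vW)=M'(B)\vW\cdot\nabla B=-\nu M'(B)\vW\cdot\overline\vE$, we find
\begin{align*}
\nu\io\overline m\vW\cdot\vE
&=\io\overline m\vW\cdot(\vw\times\curl\vv)-\io\overline m\vW\cdot\nabla\phi\\
&=\io\overline m\vW\cdot(\vw\times\vz)-\io\overline m\vw\cdot(\vW\times\curl\vW)-\nu\io M'(B)\phi\,\vW\cdot\overline\vE\\
&=\io\overline m\vW\cdot(\vw\times\vz)-\nu\io\big(\overline m\vw+M'(B)\phi\vW\big)\cdot\overline\vE .
\end{align*}
Moreover $\io\vb\cdot(\vw\times\vz)=\io\vb\cdot(\frac12\nabla|\vw|^2-\vw\cdot\nabla\vw)=0$. Together with \eqref{orth}, these relations give the identity
\begin{equation}\label{id}
\io\vY\cdot(\vE-\overline\vE)=-\io\Big(\mu\vw+\big(\mu-M'(B)\phi\big)\vW\Big)\cdot\overline\vE-c\io(\overline m\vW-\vb)\cdot(\vw\times\vz).
\end{equation}
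By \eqref{pt}, the first term on the right is bounded by $C\ep\io\varrho(|\vw|^2+\phi^2)$, which is at most $C\ep\cN^2$ by \eqref{phi} and Lemma \ref{trace}. The second term is at most $K\ep\cN^2$ by (R3). Lemma \ref{trace} also gives $\|\vY\|_{L^2}+\io\varrho|\vY|\le C\cN$, so that $|\io\bm R\cdot\vY|\le C\ep\cN^2+C|\nu|\Lambda\cN$. Therefore, by \eqref{diff},
\begin{equation}\label{upper}
\io\vY\cdot\curl\vz\le C\ep\cN^2+C|\nu|\Lambda\cN .
\end{equation}

{\bf iii) Coercivity.} Since $\curl\vY=m\vz+\nabla\overline m\times\vw+\mu\curl\vW+\nabla\mu\times\vv$, Green's formula gives
\begin{align*}
\io\vY\cdot\curl\vz={}&\io m|\vz|^2-\ig(\vz\times\vn)\cdot\vY\\
&+\io\vz\cdot\big(\nabla\overline m\times\vw+\mu\curl\vW\big)+\io\nabla\mu\cdot(\vv\times\vz).
\end{align*}
The third term is bounded in absolute value by $C\ep\cN^2$. In the first two we replace $m$ by $1$ and $\vY$ by $\vw$. By \eqref{zn}, \eqref{phi}, \eqref{pt} and Lemma \ref{trace}, the error is at most $C\ep\cN^2$. By \eqref{bcw}, what results is
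\[
\io|\vz|^2-\ig(\vz\times\vn)\cdot\vw=-\io\Delta\vw\cdot\vw=2\|\DT\vw\|_{L^2}^2+\ig\alpha|\vw|^2-\nu\ig(\vh-\vh_c)\cdot\vw .
\]
For the last term we use the monotonicity of $M$. We have
\[
\nabla\mu=M'(\Phi)\nabla\phi+\bm r,\qquad\bm r=\big(M'(\Phi)-M'(B)\big)\nabla B,\qquad|\bm r|\le C\ep|\phi| .
\]
Taking $q=\mu$ in \eqref{neu} and using $M'\ge0$, we get
\begin{align*}
\io\nabla\mu\cdot(\vv\times\vz)&=\io M'(\Phi)\big(|\nabla\phi|^2-\nabla\phi\cdot\bm Q\big)+\io\bm r\cdot(\nabla\phi-\bm Q)\\
&\ge-\frac14\io M'(\Phi)|\bm Q|^2-C\ep\|\phi\|_{L^3}\|\nabla\phi-\bm Q\|_{L^{3/2}}\ \ge\ -C\ep\cN^2 .
\end{align*}
Altogether $\io\vY\cdot\curl\vz\ge2\|\DT\vw\|_{L^2}^2-C\ep\cN^2-C|\nu|\Lambda\cN$. Comparing with \eqref{upper} proves \eqref{key}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
It suffices to show that $|T_3|\le C\ep(1+\Lambda)$. Let $c_0$ be as in Lemma \ref{crude}.

{\bf (i) $\ep|c_0|\le2K\Lambda$.} Then $\|\vu-\vU-c_0\vb\|_{H^1}\le C\Lambda$. By \eqref{torque} and \eqref{bal},
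\[
|T_3|\le C\ep^2|c_0|+C\ep\Lambda\le C\ep\Lambda .
\]

{\bf (ii) $\ep|c_0|>2K\Lambda$.} Since $\Lambda\ge\ep$, we have $|c_0|>2K$. The continuous function
\[
c\longmapsto\io(\vu-\vu_c)\cdot\vb=(c_0-c)\|\vb\|_{L^2}^2+O(\ep|c|)
\]
vanishes at some $c$ between $c_0/2$ and $2c_0$. Fix this $c$. Lemma \ref{crude} and (R2) give $\|\vu-\vu_c\|_{H^1}\le C\ep|c|$, so Proposition \ref{P} applies. Combining it with Lemma \ref{tilt} for $\bm A=c\vW_c$, we obtain
\[
\cN^2\le C\big(\|\DT\vw\|_{L^2}^2+\nu^2\Lambda^2\big)\le C\ep\cN^2+C|\nu|\Lambda\cN .
\]
For small $\ep$ this means $\cN\le C|\nu|\Lambda$, and hence
\[
\|\vu-\vu_c\|_{H^1}\le C\Lambda .
\]
Now \eqref{torque} and \eqref{bal} give $|T_3|\le C\ep+C\ep\Lambda$.
\end{proof}

\section{Construction of resonant data}\label{sec:con}

In this section $C$ and the symbols $O(\cdot)$ are independent of $\ep$ and $c$, and $\ep$ is small. We put $s_2=\max_\Gamma s$.

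\subsection{Axisymmetric flows}

Let $\sigma,\psi,p$ be smooth functions of $(s,z)$, and set
\begin{equation}\label{form}
\vu_c=c\,\sigma\vb+\vP,\qquad\vP=\curl(\psi\vb)=-\psi_z\vx'+2(s\psi)_s\bm e_3,\qquad\pi_c=c^2p .
\end{equation}
These fields are smooth, also on the axis. A direct computation shows that they solve \eqref{NS} with $g=\vP\cdot\vn$ and
\begin{equation}\label{data}
\vf_c=c\,\mathcal S\vb+c^2\bm{\mathcal M},\qquad\vh_c=c(\partial_{\vn}\sigma+\alpha\sigma)\vb+2[(\DT\vP)\vn]_{\vt}+\alpha\vP_{\vt},
\end{equation}
where, with $\delta=|c|^{-1/2}$,
\begin{align}
\mathcal S&=-(2s\sigma_{ss}+4\sigma_s+\sigma_{zz})-2\psi_z(s\sigma)_s+2(s\psi)_s\sigma_z,\label{S}\\
\bm{\mathcal M}&=\nabla p-\sigma^2\vx'+\delta^4(\vP\cdot\nabla\vP-\Delta\vP).\label{M}
\end{align}
Note that $g$ depends only on the restriction of $\psi$ to $\Gamma$.

Given a smooth non-decreasing $\chi$ on $[0,s_2]$, we define
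\begin{equation}\label{core}
\sigma_0=e^{-\ep\chi(s)},\qquad\omega_0=2(s\sigma_0)',\qquad b_0=\omega_0'/\omega_0 .
\end{equation}
The functions $\sigma_0-1$, $\omega_0-2$ and $b_0$ are $O(\ep)$, together with all their derivatives.

The function $M$ will always be obtained as follows. Suppose that $\hat\sigma$ is non-increasing on $[0,s_2]$ and $\|\hat\sigma-1\|_{C^2}\le C\ep$. Put
\begin{equation}\label{hat}
\hat p(s)=\int_0^s\hat\sigma^2,\qquad\hat B=\hat p+s\hat\sigma^2 .
\end{equation}
Then $\hat B'=2+O(\ep)$ and $\hat B''=O(\ep)$. So the relation
\begin{equation}\label{defM}
M(\hat B(s))=1/\hat\sigma(s)
\end{equation}
defines a non-decreasing function on the interval $\hat B([0,s_2])$. We extend $M'$ to a non-negative Lipschitz function, which decreases linearly to zero on an interval of length one on each side and vanishes beyond. Then $\|M-1\|_{W^{2,\infty}(\R)}\le C\ep$.

\subsection{Exact vortices}

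\begin{proposition}[{\bf Resonance in case (A)}]\label{PA}
Assume {\rm(A)}. Let $\vU=\curl(-zb_0\vb)$ and $g=\vU\cdot\vn$. There is $K$ such that $(\ep a,g)$ is $(\ep,K)$-resonant for all small $\ep$, and $\|g\|_{C^k(\Gamma)}\le C_k\ep$.
\end{proposition}

\begin{proof}
Take $\sigma=\hat\sigma=\sigma_0$, $\psi=-zb_0$ and $p=\hat p$ in \eqref{form}. Then
\[
\mathcal S=-\omega_0'+b_0\omega_0=0,\qquad\partial_{\vn}\sigma+\alpha\sigma=\ep\sigma_0\,(a-\chi'\,\vx'\cdot\vn)=0 .
\]
Thus $\vf_c=\vU\cdot\nabla\vU-\Delta\vU$ and $\vh_c=2[(\DT\vU)\vn]_{\vt}+\alpha\vU_{\vt}$ are independent of $c$ and of size $O(\ep)$. Also $\vW_c=\sigma_0\vb$ and $B_c=\hat B+|\vU|^2/(2c^2)$. This gives (R1) and (R2). By \eqref{defM}, $|M(B_c)\vW_c-\vb|\le C\ep c^{-2}$, which gives (R3).
\end{proof}

\subsection{Vortices with boundary layers}

At a pole, $\partial_{\vn}\sigma_0=0$. So if $\alpha$ is positive there, the vortex $\sigma_0\vb$ cannot satisfy Navier's condition and has to be corrected near $\Gamma$.

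Assume (B) and place the equator in the plane $z=0$. Then
\[
\Omega=\{s<s_2,\ -H_-(s)<z<H_+(s)\},
\]
with $H_\pm$ smooth and positive on $[0,s_2)$. Let $a_\pm(s)$ be the values of $a$ on the upper and lower parts of $\Gamma$. Fix $0<s_0<s_1<s_2$ such that $H_+=H_-$ and $a_+=a_-$ for $s\ge s_0$. We set
\[
d_\pm=H_\pm(s)\mp z,\qquad N_\pm=|\nabla d_\pm|=(1+2sH_\pm'^2)^{1/2},\qquad\bm t_\pm=\vx'\pm2sH_\pm'\bm e_3 ,
\]
and we omit the index $\pm$ in formulas which hold on each side. On $\Gamma$ we have $\vn=-\nabla d/N$ and $|n_3|=1/N$. The fields $\vb$ and $\bm t$ are pointwise orthogonal to $\nabla d$. Let $d_0$ be the minimum of $H_+$ and $H_-$ on $[0,s_1]$, and let $D$ be the disc $\{s<s_1\}$ of the $\vx'$-plane.

The following lemma will give (R3).

\begin{lemma}\label{layer}
Use $(\vx',d)\in D\times(0,d_0)$ as coordinates near the upper or lower part of $\Gamma$. Let $\vX$ be a smooth field which vanishes for $s\ge s_0$ and for $d\ge d_0/2$, and satisfies $\vX\cdot\nabla d=0$. Then for all $\vw\in\cV\cap H^2$,
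\[
\Big|\io\vX\cdot(\vw\times\curl\vw)\Big|\le C\|\vw\|_{H^1}^2\int_0^{d_0}\Big(\|\vX(\cdot,t)\|_{C^1(D)}+t\|\partial_d\vX(\cdot,t)\|_{C^1(D)}\Big)\,\mathrm dt .
\]
\end{lemma}

\begin{proof}
The change of variables preserves volume. Write $\partial_j=\partial_j'+(\partial_jd)\partial_d$, where $\partial_1',\partial_2'$ are the derivatives at fixed $d$ and $\partial_3'=0$. Let $q=\vw\cdot\nabla d$. Since $\vX\cdot\nabla d=0$,
\[
\vX\cdot(\vw\times\curl\vw)=\sum_{i,j}X_jw_i(\partial_j'w_i-\partial_i'w_j)-q\,\vX\cdot\partial_d\vw .
\]
As $q=0$ at $d=0$, the last term has the same integral as $(\partial_dq\,\vX+q\,\partial_d\vX)\cdot\vw$. Since $\dv\vw=0$ and $\nabla d$ depends only on $\vx'$,
\[
\partial_dq=-(\partial_1'w_1+\partial_2'w_2),\qquad q(\cdot,t)=-\int_0^t(\partial_1'w_1+\partial_2'w_2)(\cdot,t')\,\mathrm dt' .
\]
After this substitution only the derivatives $\partial_j'$ of $\vw$ remain. For $\eta$ supported in $\{s\le s_0\}$, the duality of $H^{1/2}(\R^2)$ and $H^{-1/2}(\R^2)$ gives
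\[
\Big|\int_D\eta\,v_1\,\partial_j'v_2\Big|\le C\|\eta\|_{C^1(D)}\|v_1\|_{H^{1/2}(D)}\|v_2\|_{H^{1/2}(D)} .
\]
We conclude by the trace inequality $\|\vw(\cdot,t)\|_{H^{1/2}(D)}\le C\|\vw\|_{H^1}$, which is uniform in $t$.
\end{proof}

\begin{proposition}[{\bf Resonance in case (B)}]\label{PB}
Assume {\rm(B)}. There is $K$ such that for all small $\ep$ one can find $g$, with $\|g\|_{C^k(\Gamma)}\le C_k\ep$, for which $(\ep a,g)$ is $(\ep,K)$-resonant.
\end{proposition}

\begin{proof}
{\bf 1\textsuperscript{st} Step: the ansatz.} We choose $\chi$ with $\chi'>0$ on $[0,s_2]$ and $\chi'=a/(\vx'\cdot\vn)$ on $[s_0,s_2]$. This quotient is smooth in $s$ up to $s_2$. Indeed, near the equator both it and $s$ are smooth even functions of $z$, and $\mathrm d^2s/\mathrm dz^2\ne0$. The functions
\[
\kappa_\pm=N_\pm^{-1/2}\big(a_\pm N_\pm+2sH_\pm'\chi'\big)
\]
vanish for $s\ge s_0$. By (B), $a_+N_+^{1/2}\ne a_-N_-^{1/2}$ at some point of $(0,s_0)$. Taking $\chi'$ small enough at that point, we arrange that
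\begin{equation}\label{nondeg}
\kappa_+\not\equiv\kappa_- .
\end{equation}
Define the smooth function $A$ on $[0,s_2]$ by $(sA)'=\kappa_+-\kappa_-$. None of these choices depends on $\ep$.

Let $\sigma_0,\omega_0,b_0$ be given by \eqref{core}. We call a smooth function $\sigma_1$ on $[0,s_2]$ \emph{admissible} if it is $O(\ep)$ with all its derivatives and is a constant multiple of $\sigma_0$ on $[s_0,s_2]$. For such a function we put
\[
\hat\sigma=\sigma_0+\delta\sigma_1,\qquad\omega_1=2(s\sigma_1)',\qquad b_1=(\omega_1/\omega_0)' .
\]
A \emph{profile} is a smooth function of $s\in[0,s_2]$ and $y\ge0$ which vanishes for $s\ge s_0$ and is $O(\ep e^{-y/C})$ with all its derivatives. Let $\vartheta$ be a cut-off function, equal to $1$ near $0$ and to $0$ on $[d_0/2,\infty)$. In \eqref{form} we take
\begin{equation}\label{ans}
\begin{aligned}
\sigma&=\hat\sigma+\sum_\pm\vartheta(d_\pm)\big(\delta l_0^\pm+\delta^2l_1^\pm\big),\qquad p=\hat p+\sum_\pm\vartheta(d_\pm)\big(\delta^2q_0^\pm+\delta^3q_1^\pm\big),\\
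\psi&=\theta A-zb_0+\delta(A_1-zb_1)+\sum_\pm\pm\vartheta(d_\pm)\big(k_0^\pm+\delta k_1^\pm\big).
\end{aligned}
\end{equation}
Here $\hat p$ is given by \eqref{hat}, and $l_j^\pm,k_j^\pm,q_j^\pm$ are profiles evaluated at $y=d_\pm/\delta$. The profiles, the functions $\sigma_1(s)$, $A_1(s)$ and the number $\theta\in[-1,1]$ will be independent of $c$. The term $\theta A$ is the axial through-flow. The two layers have disjoint supports, and the cut-off produces only errors $O(\ep e^{-1/(C\delta)})$.

\medskip
{\bf 2\textsuperscript{nd} Step: the equations of the layers.} Without the profiles we would have
\[
\mathcal S=-(\omega_0+\delta\omega_1)'+(b_0+\delta b_1)(\omega_0+\delta\omega_1)=\delta^2b_1\omega_1,\qquad\nabla p-\sigma^2\vx'=\bm0 .
\]
In the variables $(s,y)$, formula \eqref{S} becomes
\[
\mathcal S=-\frac{N^2}{\delta^2}\sigma_{yy}-\frac1\delta\mathcal D\sigma_y-2s\sigma_{ss}-4\sigma_s\pm\frac2\delta\big[\psi_y(s\sigma)_s-(s\psi)_s\sigma_y\big],
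\]
where $\mathcal D=4sH'\partial_s+2sH''+4H'$. Its terms of order $\delta^{-1}$ and $\delta^0$ vanish if
\begin{equation}\label{L1}
N^2l_{j,yy}-\omega_0k_{j,y}=F_j,\qquad j=0,1.
\end{equation}
Here $F_0=0$ and, with $\Psi_\pm=\pm\theta A-H_\pm b_0$,
\begin{equation}\label{F1}
F_1=-\mathcal Dl_{0,y}+\omega_1k_{0,y}-2(s\Psi)'l_{0,y}+2\big[k_{0,y}(sl_0)_s-(sk_0)_sl_{0,y}\big].
\end{equation}

The contribution of $k=k_0+\delta k_1$ to $\vP$ is
\begin{equation}\label{Pl}
\delta^{-1}k_y\bm t\pm2(sk)_s\bm e_3 .
\end{equation}
Since $\bm t\cdot\nabla d=0$, we have $\vP\cdot\nabla\vP=O(\delta^{-2})$. So the expansion of \eqref{M} starts at order $\delta$, and its terms of order $\delta$ and $\delta^2$ vanish if
\[
q_{j,y}\,(H'\vx'\mp\bm e_3)-2\sigma_0l_j\vx'-N^2k_{j,yyy}\bm t=F_j^{(1)}\vx'+F_j^{(2)}\bm e_3,\qquad j=0,1.
\]
The right hand side is zero for $j=0$. For $j=1$, its coefficients are profiles determined by $l_0,k_0,q_0,\sigma_1$ and $\theta$; their form will not matter. The coefficient of $\bm e_3$ gives $q_{j,y}=-2sH'N^2k_{j,yyy}\mp F_j^{(2)}$, which defines the profile $q_j$. The coefficient of $\vx'$ then gives
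\begin{equation}\label{L2}
N^4k_{j,yyy}+2\sigma_0l_j=G_j,\qquad G_j=-F_j^{(1)}\mp H'F_j^{(2)} .
\end{equation}

Next we consider $\vh_c$. In the variables $(s,y)$,
\[
N(\partial_{\vn}+\alpha)=\cB-\delta^{-1}N^2\partial_y,\qquad\cB=-2sH'\partial_s+\ep aN .
\]
We have $\cB\sigma_0=\ep\sigma_0N^{1/2}\kappa$, so $\cB\sigma_0$ and $\cB\sigma_1$ vanish for $s\ge s_0$. By \eqref{Pl}, and since a tangent combination of $\vx'$ and $\bm e_3$ is a multiple of $\bm t$,
\[
2[(\DT\vP)\vn]_{\vt}+\alpha\vP_{\vt}=-N\big(\delta^{-2}k_{0,yy}+\delta^{-1}(k_{1,yy}-\eta)\big)\bm t+\text{terms of order }\delta^0\text{ and higher}.
\]
Here $\eta(s)$ is smooth, is determined by $k_0$, is $O(\ep)$ with all its derivatives, and vanishes for $s\ge s_0$. Writing $\ell(s)=l_0(s,0)$, we impose at $y=0$
\begin{equation}\label{LB}
N^2l_{0,y}=\cB\sigma_0,\quad k_{0,yy}=0,\qquad N^2l_{1,y}=\cB(\sigma_1+\ell),\quad k_{1,yy}=\eta .
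\end{equation}
These conditions remove all negative powers of $\delta$ from $\vh_c$.

\medskip
{\bf 3\textsuperscript{rd} Step: solution of the layer equations.} Define $\gamma>0$ by $2\gamma^4=\sigma_0\omega_0N^{-6}$, so that $\gamma=N^{-3/2}+O(\ep)$ on $[0,s_1]$. Eliminating $k_j$ from \eqref{L1} and \eqref{L2}, we find
\[
l_{j,yyyy}+4\gamma^4l_j=N^{-2}F_{j,yy}+\omega_0N^{-6}G_j ,
\]
and \eqref{LB} amounts to prescribing $l_{j,y}$ and $l_{j,yyy}$ at $y=0$. Convolution with the exponentially decaying fundamental solution gives a particular solution which is a profile. The decaying homogeneous solutions are $\operatorname{Re}(Ze^{-(1+i)\gamma y})$ with $Z\in\mathbb C$. Their first and third derivatives at $0$ are $-\gamma\operatorname{Re}((1+i)Z)$ and $2\gamma^3\operatorname{Im}((1+i)Z)$, which can be given arbitrary values. This determines $l_j$, and we recover $k_j$ by integrating \eqref{L1} from $y=\infty$. Thus all the profiles exist for every admissible $\sigma_1$ and every $\theta\in[-1,1]$.

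For $j=0$ they do not depend on $\sigma_1$ or $\theta$, and are explicit:
\[
k_0=\frac{\cB\sigma_0}{\omega_0}\,e^{-\gamma y}\cos\gamma y,\qquad l_0=-\frac{\omega_0}{N^2}\int_y^\infty k_0 .
\]
In particular,
\begin{equation}\label{ell}
\ell=-\frac{\cB\sigma_0}{2\gamma N^2}=-\frac\ep2\,\kappa+O(\ep^2).
\end{equation}
For $j=1$ we only need $k_1(s,0)$. Integrate \eqref{L1} over $y>0$, and use \eqref{F1}, \eqref{LB} and the relation $(\cB+\mathcal D)\ell=\frac2s(s^2H'\ell)'+\ep aN\ell$. This gives
\begin{equation}\label{k1}
\omega_0k_1(s,0)=\cB\sigma_1-\omega_1k_0(s,0)+\Sigma ,
\end{equation}
where
\begin{equation}\label{Sig}
\Sigma=\frac2s(s^2H'\ell)'+\ep aN\ell+2(s\Psi)'\ell+2\int_0^\infty\big[k_{0,y}(sl_0)_s-(sk_0)_sl_{0,y}\big]\,\mathrm dy .
\end{equation}
The functions $\Sigma_\pm$ are smooth, vanish for $s\ge s_0$ and do not depend on $\sigma_1$. They are affine in $\theta$, and are $O(\ep)$ with all their derivatives, uniformly for $|\theta|\le1$.

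\medskip
{\bf 4\textsuperscript{th} Step: choice of $\sigma_1$, $A_1$ and $\theta$.} The normal velocity must not depend on $c$. We therefore require the term of order $\delta$ in $\psi|_\Gamma$ to vanish, that is,
\begin{equation}\label{A1}
A_1=H_+b_1-k_1^+(s,0)=-H_-b_1+k_1^-(s,0).
\end{equation}
For $s\ge s_0$ this holds with $A_1=0$. For $s\le s_1$, the first equality defines $A_1$ and the second is an equation for $\sigma_1$. Let $L=H_++H_-$. By \eqref{k1} and $\omega_0b_1=\omega_1'-b_0\omega_1$, this equation reads
\begin{equation}\label{ode}
\frac2s(s^2L\sigma_1')'=\mathcal G,\qquad\mathcal G=\rho_0\sigma_1+\rho_1s\sigma_1'+\Sigma_++\Sigma_- ,
\end{equation}
where
\[
\rho_1=2\big(Lb_0-k_0^+(s,0)-k_0^-(s,0)\big),\qquad\rho_0=\rho_1+\ep(a_+N_++a_-N_-)
\]
are $O(\ep)$ on $[0,s_1]$ with all their derivatives. The function $\sigma_0$ solves the homogeneous equation. Indeed, for $\sigma_1=\sigma_0$ we have $b_1=0$ and $\cB\sigma_1=\omega_1k_0(s,0)$.

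We solve \eqref{ode} on $[0,s_1]$ in the form
\[
\sigma_1(0)=0,\qquad\sigma_1'(s)=\frac1{2L(s)}\int_0^1t\,\mathcal G(ts)\,\mathrm dt .
\]
The term of the integral which contains $\sigma_1'$ equals $\int_0^1t^2\rho_1(ts)\,\partial_t[\sigma_1(ts)]\,\mathrm dt$, and we integrate it by parts in $t$. The right hand side is then an affine function of $\sigma_1$, whose linear part has norm at most $C_k\ep$ on $C^k([0,s_1])$. The contraction principle in $C^0$ and induction on $k$ give a smooth solution with $\|\sigma_1\|_{C^k}\le C_k\ep$. It depends continuously on $\theta\in[-1,1]$.

It remains to choose $\theta$ so that $\sigma_1$ is admissible. Multiply \eqref{ode} by $s$ and integrate over $(0,s_1)$. The first term of \eqref{Sig} contributes zero, because $\ell(s_1)=0$. All the other terms of $\mathcal G$ are $O(\ep^2)$, except $2\theta(sA)'(\ell_+-\ell_-)$. Also $(\sigma_1/\sigma_0)'=\sigma_1'+O(\ep^2)$. By \eqref{ell} and the definition of $A$, we obtain
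\[
2s_1^2L(s_1)\Big(\frac{\sigma_1}{\sigma_0}\Big)'(s_1)=-\theta\ep\int_0^{s_1}s\,(\kappa_+-\kappa_-)^2\,\mathrm ds+O(\ep^2),
\]
uniformly for $|\theta|\le1$. By \eqref{nondeg}, the left hand side vanishes for some $\theta=O(\ep)$, which we now fix. On $[s_0,s_1]$ the functions $\sigma_0$ and $\sigma_1$ solve the same regular homogeneous equation, and their Wronskian vanishes at $s_1$. So $\sigma_1$ is a constant multiple of $\sigma_0$ there. We extend it by the same multiple to $[s_1,s_2]$. Then $\sigma_1$ is admissible, \eqref{A1} holds, and $A_1$ is $O(\ep)$ with all its derivatives.

\medskip
{\bf 5\textsuperscript{th} Step: verification of (R1)--(R3).} Let
\[
\psi^\sharp=\theta A-zb_0+\sum_\pm\pm\vartheta(d_\pm)k_0^\pm(s,0),\qquad\vU=\curl(\psi^\sharp\vb),\qquad g=\vU\cdot\vn .
\]
The function $\psi^\sharp$ does not depend on $c$ and is $O(\ep)$ in every $C^k$. This gives (R1) and the bounds on $g$. By \eqref{A1}, $\psi=\psi^\sharp$ on $\Gamma$, so $\vu_c\cdot\vn=g$ for all $c$.

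Since $d_\pm\ge\operatorname{dist}(\cdot,\Gamma)$, we have $\delta^{-1}e^{-y/C}\le\varrho$ if $K$ is large. The terms which were not cancelled in the second step satisfy
\[
|\mathcal S|\le C\ep\delta^2\varrho,\qquad|\bm{\mathcal M}|\le C\ep\delta^4\varrho,\qquad\|\vh_c\|_{C^1(\Gamma)}\le C\ep .
\]
Hence $|\vf_c|\le C\ep\varrho$ by \eqref{data}. From \eqref{ans} and \eqref{Pl} we also have
\[
\|\sigma-1\|_{C^1}+\delta\|\vP\|_{C^0}+\delta^2\|\vP\|_{C^1}\le C\ep,\qquad|\nabla^2\sigma|+\delta^2|\nabla^2\vP|\le C\ep\varrho,\qquad|\nabla p|\le C .
\]
Since $\vW_c=\sigma\vb+c^{-1}(\vP-\vU)$ and $B_c=p+s\sigma^2+\frac12\delta^4|\vP|^2$, condition (R2) follows.

We have $\sigma_0'\le-\ep/C$ and $|\sigma_1'|\le C\ep$. So $\hat\sigma$ is decreasing for $|c|\ge K$, if $K$ is large, and we may define $M$ by \eqref{defM}. Up to errors which are uniformly $O(\ep\delta^2)$, the functions $B_c$ and $\vW_c$ are equal to
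\[
\hat B+2\delta s\hat\sigma\sum_\pm\vartheta(d_\pm)l_0^\pm\qquad\text{and}\qquad\hat\sigma\vb+\delta\sum_\pm\vartheta(d_\pm)\big(l_0^\pm\vb+\operatorname{sgn}(c)\,k_{0,y}^\pm\bm t_\pm\big).
\]
Taylor's formula gives $M(B_c)\vW_c-\vb=\vX_++\vX_-+O(\ep\delta^2)$, with
\[
\vX=\delta\,\vartheta(d)\Big[\big(\hat\sigma^{-1}+2s\hat\sigma^2M'(\hat B)\big)l_0\vb+\operatorname{sgn}(c)\,\hat\sigma^{-1}k_{0,y}\bm t\Big].
\]
Here $M'(\hat B)=(1/\hat\sigma)'/\hat B'$ is a smooth function of $s$ with uniformly bounded derivatives. The fields $\vX_\pm$ satisfy the hypotheses of Lemma \ref{layer}, and the integral on the right hand side of that lemma is at most
\[
C\ep\delta\int_0^\infty\Big(1+\frac t\delta\Big)e^{-t/(C\delta)}\,\mathrm dt\le C\ep\delta^2 .
\]
As $\delta^2=1/|c|$, this proves (R3).
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Propositions \ref{PA} and \ref{PB} provide $g$ satisfying (i), such that $(\ep a,g)$ is $(\ep,K)$-resonant with $K$ independent of $\ep$. Then (ii) follows from Theorem \ref{T3}.
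\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Let $H_-(s)=\sqrt{1-2s}$ and $H_+=H_-+\varphi$, where $\varphi\in C_c^\infty((0,\frac14))$ is small and not identically zero. The corresponding domain is smooth and convex, and its boundary has positive curvature. At a point where $\varphi'\ne0$, the negative numbers $H_+'$ and $H_-'$ differ, so $N_+\ne N_-$. Thus (B) holds with $a=1$, and we apply Theorem \ref{T2} with $\ep=\alpha$.

In both cases (i) and (ii), we have $T_1=T_2=0$ by symmetry, $|T_3|\ge|\lambda|\alpha/C$, and $\|\vf\|_{L^2}+\|\vh\|_{H^{1/2}(\Gamma)}\le C|\lambda|\alpha$. If a weak solution exists, \eqref{main} gives
\[
|\lambda|\le C_*(1+\alpha|\lambda|),
\]
with $C_*$ independent of $\alpha$ and $\lambda$. This is impossible when $\alpha<1/(2C_*)$ and $|\lambda|\ge2C_*$.
\end{proof}

\end{document}
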